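# The exceptions to the strong Franchetta theorem for linear systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Woolf proved that every rational section of the relative Picard scheme of a base-point-free linear system comes from the ambient variety, provided the non-integral members have codimension at least two. In characteristic zero we remove this hypothesis and compute the cokernel of the restriction map for every base-point-free system other than a net. The cokernel is nonzero exactly for pullbacks of three kinds of systems: plane conics, the Hesse web of cubics, and systems of Kummer type. In particular it vanishes for every system of dimension at least six. The main tool is a Kronecker–Castelnuovo theorem for branched covers. We also settle the very ample case in every characteristic.

## 1. Introduction

The ground field $k$ is algebraically closed. It has characteristic zero except in Theorem D, Lemma 3.2 and §6.

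Let $X$ be a smooth projective variety of dimension at least two. Let $\Lambda$ be a base-point-free linear system on $X$ of dimension $n\ge1$, not necessarily complete. It defines a morphism $\varphi:X\to\mathbb P^n$ with nondegenerate image $S$, and we identify $\Lambda$ with the space of hyperplanes of $\mathbb P^n$.

Put $K=k(\Lambda)$ and let $Y/K$ be the generic member. The rational sections of the relative Picard scheme form the group $\operatorname{Pic}_{Y/K}(K)$. We study the *defect*
$$\mathcal D(X,\Lambda)=\operatorname{coker}\big(\operatorname{Pic}X\to \operatorname{Pic}_{Y/K}(K)\big).$$

### Previous results

Over $\mathbb C$, Woolf [W1] proved that $\mathcal D=0$ if the non-integral members have codimension at least two. In [W2] he extended this to systems whose general pencil has exactly one non-integral member, provided that member is reduced and is smooth along the base locus of the pencil. He also showed that $\mathcal D\neq0$ for plane conics and for their pullbacks to certain double planes. These are the strongest general results on $\mathcal D$ that I know.

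Two kinds of results bear on Woolf's hypothesis.

* The Kronecker–Castelnuovo theorem [Ca] says that a surface with a divisor of reducible hyperplane sections is ruled by lines, or is the Veronese surface or a projection of it. Ji [Ji] gives a substitute in any characteristic for multiples of ample base-point-free bundles.
* Benoist [B] and Poonen–Slavov [PS] bound the locus of reducible sections. Their bound gives codimension two when the image has dimension at least three, apart from divisors contracted to points.

### New results

We say that $(X,\Lambda)$ is a *pullback* of $(X_0,\Lambda_0)$ if $\Lambda=f^*\Lambda_0$ for a surjective morphism $f:X\to X_0$. The following systems are called *exceptional*.

**Conic systems.** These are the base-point-free systems of conics on $\mathbb P^2$.

**The Hesse web.** This is the system $\langle x^3,y^3,z^3,xyz\rangle$ on $\mathbb P^2$. Its image is a cubic surface.

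**Systems of Kummer type.** Let $(X_0,Z)$ be one of the following pairs, where $g$ is the genus of $Z$:

* $g=0$: a normal quadric surface and a smooth plane section;
* $g=1$: a $\mathbb P^1$-bundle over an elliptic curve and an ample section with $Z^2=2$;
* $g=2$: the Jacobian of a smooth genus two curve and a theta divisor.

Let $\iota$ be an involution of $X_0$ that has finitely many fixed points and acts by $-1$ on $\operatorname{Pic}^0X_0$. A system of Kummer type is a base-point-free system of divisors numerically equivalent to $2Z$ whose morphism factors through a birational morphism from $X_0/\iota$ onto a surface not ruled by lines. That surface has degree four.

Examples are $|2\Theta|$ on a Jacobian, and $\langle1,x^2,y^2,x^2y^2,xy\rangle$ on $\mathbb P^1\times\mathbb P^1$.

We need one more piece of notation. Let $B$ be a smooth conic on a quadric cone $S\subset\mathbb P^3$. In suitable coordinates $S=\{z_0z_2=z_1^2\}$ and $B=S\cap\{z_3=0\}$. We write $\mathbb P^2_B\to S$ for the double cover
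$$(x:y:z)\mapsto(x^2:xy:y^2:z^2).$$
It is branched over $B$ and the vertex.

**Theorem A.** *Suppose $n\ne2$. Then $\mathcal D(X,\Lambda)\neq0$ if and only if $(X,\Lambda)$ is a pullback of an exceptional system. In that case $S$ is a quartic surface, a cubic surface or a quadric cone, and respectively*
$$\mathcal D(X,\Lambda)\cong\mathbb Z/2,\qquad \mathbb Z/3,\qquad(\mathbb Z/2)^s .$$
*Here $s$ is the number of smooth conics $B\subset S$ such that $\varphi$ factors through $\mathbb P^2_B$.*

**Corollary B.** *The map $\operatorname{Pic}X\to\operatorname{Pic}_{Y/K}(K)$ is surjective unless $S$ is a surface of degree at most four. In particular, it is surjective for every base-point-free system of dimension at least six. Both bounds are sharp.*

*If $\dim S\geq3$, or if $S$ is a surface of degree at least five not ruled by lines, then*
$$\operatorname{Pic}_{Y/K}(K)\cong\operatorname{Pic}X\big/\langle E: E\text{ a prime divisor with }\varphi(E)\text{ a point}\rangle .$$

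The kernel here is the same as in the Grothendieck–Lefschetz theorem of Ravindra–Srinivas [RS]. Since nothing is assumed about the members of $\Lambda$, both statements also apply to the moving part of an arbitrary linear system, after resolving its base locus.

Nets have to be excluded from Theorem A. We do not classify them, although the vanishing criterion in Lemma 2.3 applies to them.

**Proposition C.** *Every finite abelian group embeds in the defect of some base-point-free net on a smooth projective surface.*

**Theorem D.** *Let $k$ have any characteristic.*

1. *If the non-integral members of $\Lambda$ have codimension at least two and $Y$ is geometrically integral, then $\mathcal D(X,\Lambda)=0$.*
2. *If $\varphi$ is a closed embedding, then $\mathcal D(X,\Lambda)=0$ unless $X=\mathbb P^2$ and $\Lambda$ consists of conics. In that case $\mathcal D\cong\mathbb Z/2$.*

The Brauer obstruction already appears in [W1], and its study through residues is standard [CTS]. The main new ingredient is Theorem 3.1, a Kronecker–Castelnuovo theorem for arbitrary finite covers. The classical list of exceptions is incomplete in that setting, as the Hesse web and $|2\Theta|$ show. Our use of the Hodge index theorem is in the spirit of connectedness results such as [VdV]. The Prym geometry of $|2\Theta|$ used in §4 is classical; see [Ve].

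## 2. Brauer classes and residues

Let $I\subset X\times\Lambda$ be the universal member. It is a $\mathbb P^{n-1}$-bundle over $X$, and it is flat over $\Lambda$ with generic fibre $Y$.

**Lemma 2.1.** *If $\dim S=1$, then $\mathcal D=0$.*

*Proof.* Let $X\to C\to S$ be the Stein factorization, and let $X_\eta$ be the generic fibre over $k(C)$. The universal divisor on $C$ is a projective bundle over $C$. Its function field $K'$ is therefore purely transcendental over $k(C)$, and it is finite over $K$. We have $Y=X_\eta\times_{k(C)}K'$, so
$$\operatorname{Pic}_{Y/K}(K)=\operatorname{Pic}_{X_\eta/k(C)}(K')=\operatorname{Pic}_{X_\eta/k(C)}(k(C))=\operatorname{Pic}X_\eta .$$
The second equality holds because abelian varieties contain no rational curves. The third follows from Tsen's theorem. Finally, $\operatorname{Pic}X\to\operatorname{Pic}X_\eta$ is surjective. ∎

From now on $\dim S\geq2$, so $Y$ is smooth and geometrically integral by Bertini's theorems.

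**Lemma 2.2.** *There is a natural isomorphism $\mathcal D(X,\Lambda)\cong\ker(\operatorname{Br}K\to\operatorname{Br}k(I))$.*

*Proof.* The group $\operatorname{Pic}I$ is generated by $\operatorname{Pic}X$ and $\mathcal O_\Lambda(1)$. It surjects onto $\operatorname{Pic}Y$ because $I$ is regular. Hence $\operatorname{Pic}X\to\operatorname{Pic}Y$ is surjective. Now use the exact sequence
$$0\to\operatorname{Pic}Y\to\operatorname{Pic}_{Y/K}(K)\to\operatorname{Br}K\to\operatorname{Br}Y$$
and the injection $\operatorname{Br}Y\subset\operatorname{Br}k(I)$, which holds because $Y$ is regular. ∎

Thus $\mathcal D$ depends only on function fields. For a singular variety we define it on any resolution. If $(X,\Lambda)$ is a pullback of $(X_0,\Lambda_0)$, then
$$\mathcal D(X_0,\Lambda_0)\subset\mathcal D(X,\Lambda)\quad\text{inside }\operatorname{Br}K.\tag{1}$$

We use the following facts about projective duality in characteristic zero [Kl]. For an irreducible closed $\Gamma\subsetneq\mathbb P^n$, the dual variety $\Gamma^\vee\subsetneq\Lambda$ is irreducible, and $\Gamma^{\vee\vee}=\Gamma$. For a point $v$, the dual $v^\vee$ is the set of hyperplanes through $v$. If $\Delta\subset\Lambda$ is a prime divisor, then:

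* **(D1)** For any fixed $\Gamma\neq\Delta^\vee$, a general $H\in\Delta$ does not lie in $\Gamma^\vee$.
* **(D2)** If $\Gamma=\Delta^\vee$ has positive dimension, a general $H\in\Delta$ is tangent to $\Gamma_{\rm reg}$ at exactly one point. This is a general point of $\Gamma$, and $H\cap\Gamma$ has an ordinary double point there.

Fix a smooth dense open set $S^\circ\subset S$ over which $\varphi$ is smooth. Let $H$ be the geometric generic point of $\Delta$. By (D1) and (D2), the scheme $\varphi^{-1}(H\cap S^\circ)$ is generically reduced. Let $\Omega_\Delta$ be its set of irreducible components.

The absolute Galois group $G_\Delta$ of $k(\Delta)$ acts on $\Omega_\Delta$; we call this action the *monodromy*. We say that $\Delta$ is *split* if the action has a fixed point. By spreading out, $\Omega_\Delta$ is also the set of components for a general closed point $H\in\Delta$.

A class $\alpha\in\operatorname{Br}K$ has a residue $\partial_\Delta\alpha\in\operatorname{Hom}_{\rm cont}(G_\Delta,\mathbb Q/\mathbb Z)$.

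**Lemma 2.3.** *Let $\alpha\in\mathcal D(X,\Lambda)$.*

1. *The character $\partial_\Delta\alpha$ vanishes on the stabilizer of every element of $\Omega_\Delta$. In particular, it is zero if $\Delta$ is split.*
2. *If $\partial_\Delta\alpha=0$ for all $\Delta$, except possibly one hyperplane of $\Lambda$, then $\alpha=0$.*

*Proof.* An element of $\Omega_\Delta$ determines a prime divisor $W\subset I$ of multiplicity one over $\Delta$. The fixed field of its stabilizer is the algebraic closure of $k(\Delta)$ in $k(W)$. By functoriality of residues [CTS, §1.4], the restriction of $\partial_\Delta\alpha$ to $k(W)$ is $\partial_W(\alpha_{k(I)})=0$. This proves (1).

In (2), purity gives $\alpha\in\operatorname{Br}\mathbb A^n_k$, and this group is zero [CTS, §§3.7, 6.1]. ∎

**Lemma 2.4.** *If $\dim S\ge3$, then $|\Omega_\Delta|=1$ for every $\Delta$. Hence $\mathcal D=0$.*

*Proof.* By [PS, Theorem 1.5], if $\psi:U\to\mathbb P^n$ is a morphism from an irreducible variety whose nonempty fibres all have the same dimension, then the hyperplanes whose preimage is not geometrically irreducible have codimension at least $\dim\psi(U)-1$. Apply this to $U=\varphi^{-1}(S^\circ)$ and use Lemma 2.3. ∎

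It remains to treat $\dim S=2$. Let $X\to N\xrightarrow{\pi}S$ be the Stein factorization. Over $S^\circ$, the map $\pi$ is étale and $X\to N$ is smooth with connected fibres. The hyperplanes containing a given curve have codimension at least two, so a general $H\in\Delta$ contains no curve of $S\setminus S^\circ$. Therefore $\Omega_\Delta$, with its monodromy, is the set of components of the reduced curve $\pi^*H$.

## 3. A Kronecker–Castelnuovo theorem for covers

We write $\equiv$ for numerical equivalence.

**Theorem 3.1.** *Let $S\subset\mathbb P^n$, $n\ge3$, be a nondegenerate surface of degree $d$. Let $\pi:N\to S$ be a finite surjective morphism from a normal surface. Let $\Delta\subset\Lambda$ be a prime divisor such that $\pi^*H$ is reducible for general $H\in\Delta$. Then one of the following holds.*

1. *$S$ is a cone with vertex $v$, and $\Delta=v^\vee$.*
2. *$S$ is a quadric cone, $\Delta=B^\vee$ for a smooth conic $B\subset S$, the map $\pi$ factors through $\mathbb P^2_B$, and $|\Omega_\Delta|=2$.*
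3. *$S$ is a smooth quadric and $\Delta=S^\vee$.*
4. *$\Delta$ is split, and either $S$ is ruled by lines or $d=3$.*
5. *$d=3$, $\Delta=S^\vee$, and $(N,\Lambda)$ is a pullback of the Hesse web. There are three components, permuted cyclically by the monodromy.*
6. *$d=4$, $\Delta=S^\vee$, and there are two components, each $\equiv\frac12\pi^*H$. If $\Delta$ is not split, then $(N,\Lambda)$ is a pullback of a conic system or of a system of Kummer type.*

We use the following standard lemma, valid in every characteristic.

**Lemma 3.2.** *Let $Z\cong\mathbb P^1$ be an ample divisor contained in the smooth locus of a normal projective surface, with $e=Z^2\in\{1,2\}$. Then $|Z|$ identifies the surface with $\mathbb P^2$ if $e=1$, and with a normal quadric if $e=2$.*

*Proof.* Work on a resolution. The canonical class is negative on the nef curve $Z$, so $H^2(\mathcal O)=0$ and the Picard scheme is smooth. The Albanese map contracts $Z$, so it is constant by the Hodge index theorem. Hence $H^1(\mathcal O)=0$.

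Restricting sections to $Z$ now shows that $|Z|$ is base-point-free of dimension $e+1$. On the original surface it defines a finite birational morphism onto a plane or an irreducible quadric. Both are normal, so this morphism is an isomorphism. ∎

### 3.1. Reduction to three cases

Choose a smooth dense open set $S^\circ\subset S$ over which $\pi$ is étale. Let $B_1,\dots,B_l$ be the curves in $S\setminus S^\circ$. Choose a finite set $\Sigma\subset S$, containing the isolated points of $S\setminus S^\circ$, such that over $S\setminus\Sigma$:

* the surface $N$ and the curve $\bigcup B_i$ are smooth;
* the reduced preimage of $\bigcup B_i$ is étale over $\bigcup B_i$.

If $H$ misses $\Sigma$, then $\pi^*H$ is smooth except over points where $H$ is tangent to $S^\circ$ or to some $B_i$. The divisor $\pi^*H$ is ample, hence connected. If it is reducible, it is therefore singular. By (D1), the variety $\Delta^\vee$ is a point of $\Sigma$, one of the $B_i$, or $S$.

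Suppose $\Delta=v^\vee$. If projection from $v$ maps $S$ onto a surface, then $\pi^*H$ is irreducible for general $H\ni v$, by Bertini's theorem [Jo, Théorème 6.3]. So $S$ is a cone with vertex $v$. This is case 1.

### 3.2. The dual of a curve

Suppose $\Delta=B^\vee$, where $B$ is one of the $B_i$. Since $B^\vee$ is a divisor, $B$ is not a line. Let $L$ be the tangent line at a general point $b\in B$, and let $H\supset L$ be general. We use the following observation.

> **(P)** If the general tangent line of $B$ meets a linear space $M$, then the span $\langle M,B\rangle$ has dimension at most $\dim M+1$.

Indeed, either $B\subset M$, or projection from $M$ has zero differential on $B$ and so is constant on $B$.

If $\pi^{-1}(H\setminus L)$ is irreducible, then reducibility of $\pi^*H$ forces $L\subset S$. So $S$ is ruled by lines. The unique component not lying over $L$ is fixed by the monodromy, and we are in case 4.

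Assume from now on that $\pi^{-1}(H\setminus L)$ has $r\ge2$ components. We show that case 2 holds.

**Step 1: $n=3$.** Suppose $n\geq4$. By Bertini's theorem, projection from $L$ maps $S$ to a curve. So for general $x\in S$, the tangent plane $T_xS$ meets the general tangent line of $B$.

Put $M=\langle B\rangle$. Then $\dim M\ge2$, and (P) gives $\dim\langle T_xS,M\rangle\le3$. In particular $S\not\subset M$, and projection from $M$ has zero differential at $x$. It is therefore constant on $S$. Hence $S\subset\langle M,x\rangle\subset\langle T_xS,M\rangle$, which contradicts nondegeneracy.

**Step 2: a multiple component.** Shrink $S^\circ$, enlarging the list of $B_i$ and the set $\Sigma$, so that the Gauss map has constant rank on $S^\circ$. If the rank is two, no plane is tangent to $S^\circ$ along a curve.

If the rank is one, then by biduality we may assume that each Gauss fibre is an open subset of a line. Call these lines *rulings*. The second fundamental form is nonzero on $S^\circ$, so the tangent plane along a ruling cuts it with multiplicity exactly two.

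Resolve the pencil of planes through $L$ by $\sigma:\widetilde N\to N$, and take the Stein factorization
$$\widetilde N\to C\to\mathbb P^1.$$
The second map has degree $r$. For $c\in C$, let $F_c$ be the pushforward to $N$ of the fibre over $c$. These effective divisors are algebraically equivalent, so all of them are nonzero. If $C\to\mathbb P^1$ is ramified at $c$ over the plane $H_0$, then $2F_c\le\pi^*H_0$. By Riemann–Hurwitz there are at least two such *branch planes*.

A plane containing $L$ and some $B_i$ must contain $B$. If $B_i$ is not a line, this holds because $B_i$ lies in at most one plane and $b$ is general. If $B_i$ is a line, it follows from (P).

At most one plane contains $B$. Let $H_0$ be any branch plane not containing $B$, and let $c$ be a ramification point over it. Then $H_0$ contains no $B_i$. So every component of $\pi(F_c)$ meets $S^\circ$, and $H_0$ is tangent to $S$ along it. Thus the Gauss map has rank one, $H_0$ is a tangent plane, and $\pi(F_c)$ is a single ruling $R$.

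**Step 3: $L\not\subset S$.** Otherwise $S$ is the tangent developable of $B$, and its rulings are tangent lines of $B$. By (P), they have no common point. The $\mathbb P^1$-bundle formed by this family of lines therefore maps finitely onto $S$. The map is birational because a general point lies on only one Gauss fibre. So this bundle is the normalization of $S$, and we obtain a morphism $\rho$ from $N$ onto its base curve.

The divisor $F_c$ lies in a fibre of $\rho$. By algebraic equivalence, every $F_{c'}$ is supported in fibres of $\rho$. The fixed part of the pencil lies over the ruling $L$, so it is also supported in a fibre. Hence the ample divisor $\pi^*H$ is supported in fibres, which is absurd.

**Step 4: conclusion.** The pencil now has no fixed part, and $\pi^*H=F_{c_1}+\dots+F_{c_r}$. Two of these components meet at a point $x$, which necessarily lies over $b$. The connected set $\sigma^{-1}(x)$ meets two different fibres of $\widetilde N\to C$, so it dominates $C$. Hence all $r$ components pass through $x$.

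On the other hand, $N$ is smooth at $x$. By (D2), a local equation of $\pi^*H$ vanishes to order two at $x$ on the smooth curve $\pi^{-1}(B)_{\rm red}$. So $\operatorname{mult}_x\pi^*H\le2$, and $r=2$.

It follows that $\pi^*H_0=2F_c$, so $H_0\cap S=2R$. Therefore $S$ is a quadric cone.

The vertex is not on $L$, since $L\not\subset S$. So at most one tangent plane of $S$ contains $L$. By Step 2 there are exactly two branch planes: a tangent plane $\{z_0=0\}$, and a plane $\{z_3=0\}$ containing $B$. Thus $B$ is a smooth conic and
$$\sqrt{z_3/z_0}\in k(C)\subset k(N).$$
This square root generates $k(\mathbb P^2_B)$ over $k(S)$. Since $N$ is normal, $\pi$ factors through $\mathbb P^2_B$. This is case 2.

### 3.3. The dual of the surface

Suppose $\Delta=S^\vee$, and let $H\in\Delta$ be general. Apply §3.1, (D1) and (D2) to any fixed normal finite cover of $S$, of degree $m$. The pullback of $H$ lies in the smooth locus of the cover. Its singularities are exactly the $m$ nodes above the point of tangency. In particular, its components are Cartier divisors, and we may apply the Hodge index theorem to them on a resolution.

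Let $S^\nu$ be the normalization of $S$. Let $D\subset S^\nu$ be the pullback of $H$. It is connected and has exactly one node.

**First suppose $D$ is reducible.** Then $D=C_1+C_2$ with $C_i$ smooth and $C_1C_2=1$. Both curves move with $H$, so $C_i^2\ge0$. Their images in $S$ have degrees $C_i^2+1$, and the Hodge index theorem gives $C_1^2C_2^2\le1$. If $C_i^2>0$, the pullback of $C_i$ to $N$ is smooth, nef and big. It is then connected, hence irreducible.

Up to order, there are three possibilities.

* $C_1^2=C_2^2=0$. Then $d=2$, and $S$ is smooth because $S^\vee$ is a divisor. This is case 3.
* $C_1^2=0<C_2^2$. Then $S$ is ruled by lines. The pullback of $C_2$ is the only component whose image is not a line, so it is fixed by the monodromy. This is case 4.
* $C_1^2=C_2^2=1$. Then $C_1\equiv C_2$, so $C_1$ is ample. It is birational to a conic. Lemma 3.2 gives $S^\nu\cong\mathbb P^2$, with $D$ a conic. This is case 6.

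**Now suppose $D$ is irreducible.** Any line of $S$ through the point of tangency would lie in $H$. So $S$ is not ruled by lines, and in particular $d\ge3$.

Let $N'$ be the normalization of $S$ in a Galois closure of $k(N)/k(S)$. Let $G$ be the Galois group, of order $m$. Write the pullback of $H$ to $N'$ as
$$h=Z_1+\dots+Z_r,\qquad r\ge2.$$
The group $G$ permutes the $Z_i$ transitively. Thus $h^2=md$ and $hZ_i=md/r$. The Hodge index theorem gives $Z_i^2\le md/r^2$. Since $h$ has only $m$ nodes,
$$2m\ \ge\ \sum_{i\ne j}Z_iZ_j\ =\ md-\sum_iZ_i^2\ \ge\ md\Big(1-\frac1r\Big).\tag{2}$$
Therefore
$$(d,r)\in\{(3,2),\,(3,3),\,(4,2)\}.$$
For $(4,2)$, equality holds in (2), so $Z_i\equiv h/2$. The two components of $\pi^*H$ are then each $\equiv\frac12\pi^*H$.

If the monodromy acts trivially on the $Z_i$, then $\Delta$ is split, and case 4 or case 6 holds. Assume that it acts nontrivially. It commutes with the transitive action of $G$, and $r$ is prime. So both groups act through the same cyclic group of order $r$.

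Let $G_1\subset G$ be the kernel of this action, and put $X_0=N'/G_1$. This is a cyclic cover of $S^\nu$ of degree $r$. Write $N=N'/G'$. Then $\Omega_\Delta=\{Z_i\}/G'$ has more than one element, so $G'\subset G_1$. Thus $\pi$ factors through $X_0$, and $|\Omega_\Delta|=r$. It remains to identify $X_0$.

The pullback of $H$ to $X_0$ has $r$ components, each birational to $D$. Its $r$ nodes are permuted transitively by $G/G_1$. By connectedness, one node joins distinct components, so all of them do. Hence the components are smooth.

Since the monodromy is transitive, the components form a single irreducible family $(Z_t)_{t\in T}$ as $H$ varies. A component determines $H$, because the pullback of $H$ is the sum of its conjugates. So this family has dimension $n-1$. For a general member $Z$ we obtain
$$Z\text{ is ample},\qquad Z^2=d/r,\qquad h^0(Z,\mathcal O_Z(Z))\ge n-1\ge2.\tag{3}$$
The last inequality is the tangent space bound for the Hilbert scheme. Since $Z^2$ is an integer, $(d,r)\neq(3,2)$.

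**The case $(d,r)=(3,3)$.** By (3), $Z$ carries a line bundle of degree one with two independent sections, so $Z\cong\mathbb P^1$. By Lemma 3.2, $X_0=\mathbb P^2$. Then $\Lambda$ is a base-point-free system of cubics in one eigenspace of an automorphism of order three.

Let $\omega$ be a primitive cube root of unity. We may take this automorphism to be $\operatorname{diag}(1,1,\omega)$ or $\operatorname{diag}(1,\omega,\omega^2)$. The eigenspace contains $z^3$, since $(0:0:1)$ is not a base point.

In the first case the eigenspace is $\langle x^3,x^2y,xy^2,y^3,z^3\rangle$. Then lines through $(0:0:1)$ map to lines, although $S$ is not ruled by lines. So the second case holds, and the eigenspace is $\langle x^3,y^3,z^3,xyz\rangle$. As $n\ge3$, the system is the Hesse web. This is case 5.

**The case $(d,r)=(4,2)$.** Let $\iota$ be the covering involution of $X_0$, and let $g$ be the genus of $Z$. The curves $Z+\iota Z$ and $D$ have arithmetic genera $2g+1$ and $g+1$. By Riemann–Hurwitz, $X_0\to S^\nu$ is étale over a general hyperplane section. So $\iota$ has finitely many fixed points. An integral curve of degree four has geometric genus at most three, so $g\le2$.

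If $g=0$, Lemma 3.2 shows that the system is of Kummer type. Assume $g\ge1$, and let $\widetilde X$ be the minimal resolution of $X_0$.

*Claim: the map $\tau:T\to\operatorname{Pic}^0\widetilde X$, $t\mapsto[Z_t-Z]$, is not constant.*

A line bundle of degree two on $Z$ has at most two independent sections. So $n=3$ by (3), and $\dim|Z|\le2$. If $\tau$ were constant, the $Z_t$ would be dense in $|Z|\cong\mathbb P^2$. The morphism $Z'\mapsto Z'+\iota Z'$ is defined by quadrics on this plane, and it maps the plane onto $\Delta$ with degree at least two. So $\deg\Delta\le2$. This is impossible, because $\Delta^\vee=S$ is a quartic. The claim follows.

In particular $\widetilde X$ is irregular. Suppose that it is birationally ruled, with ruling $\rho:\widetilde X\to C$. Then
$$\text{no exceptional curve of }\widetilde X\to X_0\text{ dominates }C.\tag{4}$$
Indeed, the restriction of $\operatorname{Pic}^0\widetilde X=\operatorname{Pic}^0C$ to a curve dominating $C$ has finite kernel. But the infinitely many classes $\tau(t)$ are trivial on every exceptional curve.

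*Suppose $g=1$.* Then $K_{\widetilde X}Z=-2$ and $Z$ is nef, so $\widetilde X$ is birationally ruled. The curve $Z$ dominates the irrational base $C$. Hence $C$ is elliptic and $Z\to C$ is étale.

The preimage $Z\times_CZ$ of $Z$ in the connected surface $\widetilde X\times_CZ$ is nef and big, so it is connected. It contains the diagonal as a connected component. Thus $Z$ is a section.

By (4), the ruling descends to $X_0\to C$. The ample Cartier divisor $Z$ has degree one on each fibre. The fibres are Cohen–Macaulay, so they are integral. They have arithmetic genus zero, so $X_0$ is a $\mathbb P^1$-bundle over $C$. The map $\tau$ is dominant, since its target is a curve.

*Suppose $g=2$.* A general plane section of $S\subset\mathbb P^3$ has geometric genus three, so it is smooth. Thus $S$ is a normal quartic, with trivial dualizing sheaf. The map $X_0\to S$ is étale outside a finite set, so $K_{X_0}\sim0$. By minimality of the resolution, $K_{\widetilde X}\sim-E$ with $E$ effective and exceptional.

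If $E\ne0$, then $\widetilde X$ is birationally ruled and $E$ has degree two on a fibre. This contradicts (4). So $K_{\widetilde X}\sim0$, and the irregular surface $\widetilde X$ is abelian. It has no contractible curves, so $\widetilde X=X_0$.

The smooth genus two curve $Z$ is a principal polarization, and $X_0$ is its Jacobian. Since $h^0(\mathcal O(Z_t))=1$, the map $\tau$ is injective, hence dominant.

In both cases $Z_t+\iota Z_t\sim Z+\iota Z$, so $\iota^*\tau(t)=-\tau(t)$. Since $\tau$ is dominant, $\iota$ acts by $-1$ on $\operatorname{Pic}^0X_0$. The system on $X_0$ is therefore of Kummer type, and case 6 holds. This completes the proof of Theorem 3.1. ∎

## 4. The exceptional systems

**Proposition 4.1.** *Every exceptional system has nonzero defect.*

*Proof.* **Conic systems** (Woolf). The class of degree one on the generic conic is Galois-invariant. Restrictions of line bundles from $\mathbb P^2$ have even degree.

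**The Hesse web.** The automorphism $\sigma=\operatorname{diag}(1,\omega,\omega^2)$ acts without fixed points on the genus one curve $Y$, so it is geometrically a translation. The class $[y-\sigma y]$ is therefore nonzero and independent of $y\in Y(\overline K)$. It is a $K$-point of $\operatorname{Pic}^0_{Y/K}$. Only the trivial bundle on $\mathbb P^2$ has degree zero on $Y$.

**Systems of Kummer type.** By adjunction, $Y$ has genus $2g+1$. The involution $\iota$ acts freely on $Y$, so $Y/\iota$ has genus $g+1$. Put $J=\operatorname{Pic}^0_{Y/K}$.

By [Mu], the kernel of the norm map of this étale double cover has two components. The identity component is $P^+=(1-\iota)J$, of dimension $g$. It is also the identity component of $\ker(1+\iota)$. The other component $P^-$ contains all the classes $[y-\iota y]$.

*We first construct a point $\varepsilon\in P^-(K)$.* If $g=0$, then $P^-$ is a single point, and we take that point.

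If $g>0$, then $X_0$ is smooth of irregularity $g$, and $Y$ is ample. By the Lefschetz theorem, $(\operatorname{Pic}^0X_0)_K\to J$ is injective, and $a:J\to(\operatorname{Alb}X_0)_K$ is surjective with connected kernel. Since $\iota$ acts by $-1$ on $\operatorname{Pic}^0X_0$ and on its dual, comparing dimensions gives
$$P^+=(\operatorname{Pic}^0X_0)_K,\qquad\ker a=(1+\iota)J.$$
Hence $1-\iota=\lambda\circ a$ for a $K$-homomorphism $\lambda:(\operatorname{Alb}X_0)_K\to P^+$. Fix an Albanese map $\operatorname{alb}$ of $X_0$ over $k$. The $K$-morphism
$$Y\to P^-,\qquad y\mapsto[y-\iota y]-\lambda(\operatorname{alb}y)$$
is geometrically constant. Its value is the required point $\varepsilon$.

*We now show that $\varepsilon$ is not a restriction.* Suppose first that $X_0$ is a singular quadric. Restriction from its resolution factors through $\operatorname{Cl}X_0\cong\mathbb Z$. So every restricted class of degree zero is trivial, whereas $\varepsilon\ne0$.

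Otherwise $X_0$ is smooth, and its Néron–Severi group is torsion-free. Suppose $\varepsilon=L|_Y$ with $L\in\operatorname{Pic}X_0$. Since $K/k$ is purely transcendental,
$$2\varepsilon\in P^+(K)=(\operatorname{Pic}^0X_0)(k).$$
So there is a line bundle $M\equiv2L$ on $X_0$ that is trivial on $Y$.

The pullback of $M$ to $I$ is then trivial over a dense open subset of $\Lambda$. On the total space of a general pencil, $M$ is therefore linearly equivalent to a combination of components of fibres. Pushing forward to $X_0$, we find that $M$ is linearly equivalent to a combination of components of members of the pencil.

The image of the system is a quartic not ruled by lines. By Theorem 3.1, every component of every member of a general pencil is numerically equivalent to $Z$ or $2Z$. So $M$ is numerically a multiple of $Z$. Its degree on $Y$ is zero, hence $M\equiv0$.

It follows that $L\in\operatorname{Pic}^0X_0$, and so $\varepsilon\in P^+$. This is a contradiction. ∎

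## 5. Proofs of the main results in characteristic zero

**Proof of Theorem A.** Pullbacks of exceptional systems have nonzero defect, by Proposition 4.1 and the inclusion (1). We prove the converse and compute the group. By Lemmas 2.1 and 2.4, we may assume that $S$ is a surface and $n\ge3$. We apply Theorem 3.1 and Lemma 2.3 in four cases.

*Case 1: $d\ge3$ and $S$ is a cone, with vertex $v$.* Here $S^\vee$ is not a divisor. So every $\Delta$ other than the hyperplane $v^\vee$ is split, and $\mathcal D=0$.

*Case 2: $d\ge3$ and $S$ is not a cone.* Only $\Delta=S^\vee$ can fail to be split. If $\mathcal D\ne0$, it does fail, and case 5 or 6 of Theorem 3.1 holds. The system is then a pullback of an exceptional one.

The residue along $S^\vee$ embeds $\mathcal D$ in the character group of the monodromy group. This is $\mathbb Z/3$ for $d=3$ and $\mathbb Z/2$ for $d=4$. Since $\mathcal D\neq0$, the embedding is an isomorphism.

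*Case 3: $S$ is a smooth quadric.* Again only $\Delta=S^\vee$ can fail to be split. Write $k(\Delta)=k(t_1,t_2)$, where $t_i$ parametrizes the $i$-th ruling of $S$.

The components of $\pi^*H$ above the line of the $i$-th ruling are defined over $\overline{k(t_i)}$. So for $\alpha\in\mathcal D$, the cyclic extension cut out by $\partial_\Delta\alpha$ lies in
$$\overline{k(t_1)}(t_2)\cap\overline{k(t_2)}(t_1)=k(t_1,t_2).$$
All residues vanish, and $\mathcal D=0$.

*Case 4: $S$ is a quadric cone, with vertex $v$.* Let $\mathcal B$ be the set of smooth conics $B$ such that $\varphi$ factors through $\mathbb P^2_B$. It is finite, because $k(N)/k(S)$ has finitely many intermediate fields.

Only the hyperplane $v^\vee$ and the divisors $B^\vee$ with $B\in\mathcal B$ can fail to be split, and $|\Omega_{B^\vee}|\le2$. So the residues along the $B^\vee$ give an injection
$$\mathcal D(X,\Lambda)\hookrightarrow(\mathbb Z/2)^{\mathcal B}.$$

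For $B\in\mathcal B$, Proposition 4.1 and (1) give a nonzero class $\alpha_B\in\mathcal D(\mathbb P^2_B,\Lambda)\subset\mathcal D(X,\Lambda)$. Apply the preceding paragraph to $\mathbb P^2_B$ itself, for which the set of conics is $\{B\}$. It shows that $\alpha_B$ has nonzero residue along $B^\vee$, and zero residue along $B'^\vee$ for $B'\ne B$. So the injection is surjective. ∎

**Proof of Corollary B.** Surjectivity follows from Lemmas 2.1 and 2.4 and Theorem A. A nondegenerate surface in $\mathbb P^n$ has degree at least $n-1$, which gives the statement for $n\ge6$. The complete system of conics has $d=4$ and $n=5$, so both bounds are sharp.

Under the additional hypotheses, $|\Omega_\Delta|=1$ for every $\Delta$, by Lemma 2.4 and Theorem 3.1. We have
$$\operatorname{Pic}I=\operatorname{Pic}X\oplus\mathbb Z\,\mathcal O_\Lambda(1).$$
The kernel of $\operatorname{Pic}I\to\operatorname{Pic}Y$ is generated by the prime divisors $W\subset I$ that do not dominate $\Lambda$.

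If such a $W$ does not dominate $X$, it is the preimage of a prime divisor $E\subset X$. The preimage of $E$ fails to dominate $\Lambda$ exactly when $\varphi(E)$ is a point.

Over each $\Delta$ there is exactly one $W$ dominating $X$, and it has multiplicity one. Its class is a multiple of $\mathcal O_\Lambda(1)$ minus a combination of divisors of the previous kind. So the kernel is generated by $\mathcal O_\Lambda(1)$ and the divisors contracted to points. Since $\operatorname{Pic}Y$ injects into $\operatorname{Pic}_{Y/K}(K)$, the formula follows. ∎

**Proof of Proposition C.** Start with the net of lines on $\mathbb P^2$, and write $K=k(x,y)$. Every finite abelian group $A=\bigoplus\mathbb Z/m_i$ embeds in $\operatorname{Br}K$. Indeed, take the symbols $(x-c_i,y)_{m_i}$ with distinct $c_i\in k$; their residues along the lines $x=c_i$ show that they generate a copy of $A$.

The universal line has function field $E(t)$, where $E$ is the function field of the original plane. By Tsen's theorem $\operatorname{Br}\overline E(t)=0$, so $A$ dies in $E'(t)$ for some finite extension $E'/E$.

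Let $X$ be a resolution of the normalization of $\mathbb P^2$ in $E'$, with the pulled-back net. Its universal member has function field $E'(t)$. By Lemma 2.2, its defect contains $A$. ∎

## 6. Arbitrary characteristic

Now let $k$ have any characteristic, and assume that $Y$ is geometrically integral. Lemma 2.2 holds with the same proof. The next lemma implies Theorem D(1).

**Lemma 6.1.** *Suppose that, for every prime divisor $\Delta\subset\Lambda$, the fibre of $I$ over the generic point of $\Delta$ has a nonempty geometrically integral open subscheme. Then $\mathcal D=0$.*

*Proof.* Let $\alpha\in\mathcal D$. Fix $\Delta$ and such an open subscheme $W$. Let $R$ be the local ring of $\Lambda$ at $\Delta$, let $\widehat R$ be its completion, and let $\widehat K$ be the fraction field of $\widehat R$.

The scheme $W$ has a smooth point over a finite separable extension of $k(\Delta)$. By flatness and Hensel's lemma, $Y$ has a point over an unramified extension of $\widehat K$. Since $\alpha_Y=0$, this extension splits $\alpha$.

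We may therefore use Witt's exact sequence, which holds for any residue field [CTS, §1.4]:
$$0\to\operatorname{Br}\widehat R\to\operatorname{Br}(\widehat K^{\rm nr}/\widehat K)\to H^1(k(\Delta),\mathbb Q/\mathbb Z)\to0.$$
By functoriality, the residue of $\alpha$ dies in $k(W)$. The field $k(\Delta)$ is algebraically closed in $k(W)$, so the residue is zero. Hence $\alpha_{\widehat K}\in\operatorname{Br}\widehat R$.

Maximal orders remain maximal after completion, so $\alpha\in\operatorname{Br}R$. By purity [Če], the Brauer group of a smooth variety is the intersection of the Brauer groups of its codimension one local rings. Thus $\alpha\in\operatorname{Br}\mathbb P^n_k$, which is zero [CTS, §6.1]. ∎

**Proof of Theorem D(2).** Here $Y$ is smooth and geometrically integral. The pairs $(x,H)$ such that $X\cap H$ is singular at $x$ form a set of dimension at most $n-1$. A divisor of nonreduced members would contribute a set of dimension $n-2+\dim X\ge n$. So the geometric generic member over any prime divisor $\Delta$ is reduced, and its components are defined over a separable extension of $k(\Delta)$.

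Suppose that this member is reducible, and write it as $Z+Z'$ with both parts nonzero. Spread the decomposition out over an étale morphism $T\to\Delta_{\rm reg}$. Let $V$ be the vector space of sections defining $\Lambda$. After shrinking $T$, choose equations $s:T\to V$ for the members.

Locally on $X\times T$ we have $s=ab$, where $a$ and $b$ define the two parts. For any derivation $\partial$ on $T$,
$$\partial s=(\partial a)b+a(\partial b).$$
So $s_t$ and all its first derivatives vanish on the scheme $Z_t\cap Z'_t$. These sections span the affine tangent space to $\Delta$, which is a hyperplane in $V$. Their common zero scheme in $\mathbb P^n$ is a reduced point, independent of the chosen decomposition.

The member is connected, so $Z_t\cap Z'_t$ is exactly that reduced point. Hence $\dim X=2$ and $ZZ'=1$. Every component passes through this point, and the member has a node there. So there are exactly two components.

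If the Galois group fixes the components for every such $\Delta$, then Lemma 6.1 gives $\mathcal D=0$. Otherwise $Z\equiv Z'$ for some $\Delta$. Then $Z$ is an ample integral curve of degree two with $Z^2=1$. It is a smooth conic, so Lemma 3.2 identifies $X$ with $\mathbb P^2$ and $Z$ with a line. Thus $\Lambda$ consists of conics.

In that case $\operatorname{Pic}_{Y/K}(K)=\mathbb Z$, and the image of $\operatorname{Pic}\mathbb P^2$ is $2\mathbb Z$. ∎
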